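\documentclass[aps,pra,amsmath,amssymb,onecolumn]{revtex4-1}
\usepackage{bm}
\newcommand{\nb}{\bar n}
\newcommand{\ldb}{\lambda_{\rm dB}}
\newcommand{\ve}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\cM}{\mathcal M}
\newcommand{\cK}{\mathcal K}

\begin{document}
\title{Finite temperature phase boundaries of a spin-1 Bose gas beyond Hartree-Fock theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We calculate all five phase boundaries of a uniform dilute spin-1 condensate through first order in the quantum and thermal fluctuations. The results hold for an arbitrary ratio of the interaction parameters, from zero temperature up to the critical region of condensation. They show that Hartree-Fock theory underestimates the phonon contribution to the thermal shifts by a factor $\sqrt2$ and omits a spin-mixing term. For weak spin dependent interactions we show, to all orders in the spin independent interaction, that the phase diagram is the zero temperature mean-field diagram with the density replaced by a single function $n_*(T)$. We evaluate this function through second order.
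\end{abstract}
\maketitle

\section{Introduction}
In a spin-1 condensate the spin dependent interaction competes with the linear ($p$) and quadratic ($q$) Zeeman energies. Mean-field theory at $T=0$ gives ferromagnetic (F), antiferromagnetic (AF), polar (P) and broken-axisymmetry (BA) phases, separated by five boundaries \cite{Ho,Ohmi,Stenger,Review}.

Kawaguchi, Phuc and Blakie \cite{KPB} followed this diagram to finite temperature using Hartree-Fock (HF) theory. They related the AF--F boundary, and the BA--P boundary at $p=0$, to numerically determined properties of the thermal cloud, and reported that the other three boundaries do not move. Serrano-Ens\'astiga and Mireles \cite{SM} later found a shift of the F--P boundary within HF theory and gave analytic approximations. Phuc, Kawaguchi and Ueda treated $p=0$ at finite temperature without anomalous averages \cite{Phuc11}, and included these averages at $T=0$ \cite{Phuc11,Phuc13}. The Lee-Huang-Yang energies of the phases \cite{Uchino} and the two-dimensional gas \cite{Underwood} have also been studied.

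The interaction dependent shifts, however, come from excitations with wavelengths of order the healing length, which HF theory does not describe correctly however dilute the gas is. Consistent treatments of these excitations exist for scalar gases \cite{Andersen}, binary mixtures \cite{Ota} and spin-orbit-coupled two-component gases \cite{Yu}. To our knowledge none has been given for the finite temperature spin-1 phase diagram.

This paper obtains three results.
\begin{enumerate}
\item[(i)] We give explicit formulas for all five boundaries, containing the complete first correction in the gas parameter [Eqs.~\eqref{AFF}, \eqref{FP}, \eqref{AFP}, \eqref{FBA} and \eqref{BAP}]. No self-consistent calculation is needed to evaluate them.
\item[(ii)] For weak spin dependent interactions we derive a scaling law for the whole diagram [Eq.~\eqref{scaling}], which does not require diluteness.
\item[(iii)] We calculate the scale in this law through second order [Eq.~\eqref{twoloop}].
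\end{enumerate}
The derivations use standard many-body perturbation theory. Error terms follow from power counting, are quoted up to logarithms, and are not mathematically rigorous bounds.

\section{Basic formalism}
We consider a uniform three-dimensional gas of spin-1 atoms of mass $M$ and density $n$, and set $\hbar=k_{\rm B}=1$. The imaginary-time action is
\begin{align}
S&=\int d\tau\,d\bm r\left[\psi^\dagger\Big(\partial_\tau-\frac{\nabla^2}{2M}\Big)\psi+V(\psi;\mu)\right],\\
V(\psi;\mu)&=\psi^\dagger(h-\mu)\psi+\frac{c_0}{2}(\psi^\dagger\psi)^2+\frac{c_1}{2}|\psi^\dagger\bm f\psi|^2,
\qquad h=-pf_z+qf_z^2 ,
\end{align}
where $\psi=(\psi_1,\psi_0,\psi_{-1})^{\rm T}$ and $\bm f$ denotes the spin-1 matrices. We write $c_0=4\pi a/M$ and $C_\pm=c_0\pm c_1$. Stability requires $c_0>0$ and $C_+>0$. We take $p\ge0$, with $p$ and $|q|$ at most of the order of the interaction energy.

We use $\ve=k^2/2M$, $\int_k=\int d\bm k/(2\pi)^3$ and $\int_K=T\sum_\omega\int_k$, where the Matsubara frequencies $\omega$ are summed symmetrically. Momentum integrals are dimensionally regularized, so that $c_0$ and $c_1$ are the physical couplings \cite{Andersen}.

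\section{Fluctuation theory}
\subsection{Expansion in the gas parameter}\label{counting}
With $\ldb=\sqrt{2\pi/MT}$, define
\begin{equation}
n_T=\frac{\zeta(3/2)}{\ldb^3},\qquad
\nb=n-3n_T=n\left[1-3(T/T_0)^{3/2}\right],
\end{equation}
where $T_0$ is the condensation temperature of the ideal scalar gas. The ideal thermal cloud, with $n_T$ atoms per unit volume in each sublevel, produces the spin independent self-energy $(4c_0+2c_1)n_T$. We absorb it into
\begin{equation}
\bar\mu=\mu-(4c_0+2c_1)n_T ,
\end{equation}
and accordingly subtract $n_T$ from each equal-point fluctuation density.

Each remaining loop is then of relative order
\begin{equation}
\eta=\sqrt{\nb a^3}\,\Big(1+\frac{T}{c_0\nb}\Big).
\end{equation}
Indeed, modes with $\ve\sim c_0\nb$ have a density of order $\nb\sqrt{\nb a^3}$ and an occupation, including zero-point motion, of order $1+T/c_0\nb$. Subtracted loops with thermal momenta cost $a/\ldb\lesssim\eta$. We expand in $\eta$ at fixed $c_1/c_0$, $p/c_1\nb$ and $q/c_1\nb$. At fixed $T/T_0$ in the condensed regime $\eta\propto(na^3)^{1/6}$. The expansion fails close to the condensation temperature, where $\nb\to0$.

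A discontinuous transition is located by equating grand potentials. A continuous transition is located by the vanishing of the static inverse propagator of the mode that condenses, and this mode is given zero gap inside the loops. Its static fluctuations have a quartic coupling $g\sim c_0M^2T$. They become nonperturbative only when the gap is below $g^2/M\lesssim\eta^2c_0\nb$ \cite{Baym,AMT}. Critical fluctuations therefore do not affect the position of a boundary at order $\eta$.

\subsection{One-loop functions}
Let $D(A,B;p)=(\ve+A)(\ve+B)-(p-i\omega)^2$ and $E=\sqrt{(\ve+A)(\ve+B)}$. The subtracted grand potential per excitation branch is
\begin{align}
w(A,B;p)&=\frac12\int_K\ln\frac{D(A,B;p)}{\omega^2+\ve^2}-\frac{A+B}{2}n_T\nonumber\\
&=\frac12\int_k\left[E-\ve-\frac{A+B}{2}+\frac{(A-B)^2}{8\ve}
+T\sum_\pm\ln\frac{1-e^{-(E\pm p)/T}}{1-e^{-\ve/T}}\right]-\frac{A+B}{2}n_T .
\end{align}
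We omit the last argument of $D$ and $w$ when it is zero. We also need
\begin{align}
X(A)&=\int_K\frac{\ve}{D(A,0)}-n_T=2\partial_Aw(A,0),\\
Y(A)&=\int_K\frac{\ve+A}{D(A,0)}-n_T=2\partial_Bw(A,B)\big|_{B=0},\\
t(\Delta)&=\int_K\frac1{\ve+\Delta-i\omega}-n_T=\frac{{\rm Li}_{3/2}(e^{-\Delta/T})-\zeta(3/2)}{\ldb^3},\\
\Pi(\Delta)&=\int_K\frac{1}{D(\Delta,\Delta)}
=\int_k\frac{(\ve+\Delta)^{-1}}{e^{(\ve+\Delta)/T}-1}-\frac{(2M)^{3/2}\sqrt\Delta}{8\pi}.
\end{align}
For a condensed component $\psi_j=\phi+\sigma+i\theta$ with phonon energy $\sqrt{\ve(\ve+A)}$, the subtracted variances are $\langle\sigma^2\rangle=X/2$ and $\langle\theta^2\rangle=Y/2$. The anomalous average is $(X-Y)/2$.

At $T=0$ one has $t=0$ and $X=-2Y=4(MA/2)^{3/2}/3\pi^2$. In the \emph{thermal regime} $T\gg c_0\nb$, which covers most of the condensed range of a dilute gas, the term $\omega=0$ dominates. Then
\begin{equation}
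X=-\kappa\sqrt A,\quad Y=0,\quad t=-\kappa\sqrt\Delta,\quad
\Pi=\frac{\kappa}{2\sqrt\Delta},\quad
w=-\frac\kappa3\big(\nu_+^{3/2}+\nu_-^{3/2}\big),
\label{classical}
\end{equation}
where $\kappa=(2M)^{3/2}T/4\pi$ and $\nu_\pm=(A+B)/2\pm\sqrt{(A-B)^2/4+p^2}$.

\subsection{Specialization to weak spin dependent interactions}
For $^{87}$Rb and $^{23}$Na the ratio $|c_1|/c_0$ is small, and one can expand about $c_1=p=q=0$ while treating $c_0$ exactly. At that point the gas has U(3) symmetry \cite{Yang}. We assume the usual pattern of symmetry breaking: the pure equilibrium states are rotations of one another, each is labeled by a unit spinor $\xi$, and each is invariant under the U(2) group acting orthogonally to $\xi$.

Let $\hat n_\parallel$ be the density in the spin state $\xi$, and $\hat n_\perp$ the density in any one state orthogonal to it. Define
\begin{equation}
\cM=\langle\hat n_\parallel-\hat n_\perp\rangle,\qquad
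\cK=\langle:\!\hat n_\parallel^2-4\hat n_\parallel\hat n_\perp+\hat n_\perp^2\!:\rangle,\qquad
n_*=\frac{\cK}{\cM},
\label{nstar}
\end{equation}
with averages taken at $c_1=p=q=0$. For contact interactions the pair densities are the renormalized ones, conjugate to the physical couplings. To first order in $(c_1,p,q)$ the grand potential density is (see Appendix~\ref{appscale})
\begin{equation}
\Omega={\rm const}+\cM\min_\xi\left[\xi^\dagger h\xi+\frac{c_1n_*}{2}|\xi^\dagger\bm f\xi|^2\right].
\label{scaling}
\end{equation}
Here $\cM$ and $\cK$ are taken positive, as they are in the dilute gas. The bracket is the $T=0$ mean-field energy per atom at density $n_*$. Thus, as $c_1/c_0\to0$, \emph{fluctuations change the scale of the phase diagram but not its shape}. The reasoning is the U(3) counterpart of the theory of temperature dependent anisotropy in ferromagnets \cite{Callen}.

\section{Results}
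\subsection{Identification of phases}
The condensate occupies the sublevel $1$ in the F phase, $0$ in the P phase, $\pm1$ in the AF phase, and all three in the BA phase. The mean-field boundaries \cite{Stenger,Review} and Eq.~\eqref{scaling} give, for $c_1/c_0\to0$,
\begin{equation}
\begin{array}{llll}
c_1>0:\quad&p=c_1n_*\ \ \text{(AF--F)},\quad&p=q+c_1n_*/2\ \ \text{(F--P)},\quad&p^2=2c_1n_*q\ \ \text{(AF--P)},\\[3pt]
c_1<0:&p=q\ \ \text{(F--BA)},&p^2=q(q-2|c_1|n_*)\ \ \text{(BA--P)}.&
\end{array}
\label{lines}
\end{equation}
In particular, the AF--F boundary cannot move at this order unless the F--P and AF--P boundaries move with it.

The next two subsections allow any $c_1/c_0$. The general formulas there have relative errors $O(\eta^2)$, away from the end points of the boundaries. We return to $n_*$ in Sec.~\ref{secnstar}.

\subsection{Antiferromagnetic interactions}
\subsubsection{AF--F phase boundary}
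With $\Delta_0=c_1\nb-q$, the boundary lies at (see Appendix~\ref{appF})
\begin{equation}
\frac{p_{\rm b}}{c_1}=\nb+\frac{2c_0}{C_+}X(2C_+\nb)-t(\Delta_0)+c_1\nb\,\Pi(\Delta_0).
\label{AFF}
\end{equation}
In the thermal regime this becomes
\begin{equation}
\frac{p_{\rm b}}{c_1}=\nb-\kappa\left[2c_0\sqrt{\frac{2\nb}{C_+}}-\sqrt{\Delta_0}-\frac{c_1\nb}{2\sqrt{\Delta_0}}\right].
\end{equation}

The HF relation of Ref.~\cite{KPB} is $p_{\rm b}/c_1\cong n^{\rm c}+(3c_0+c_1)F_z^{\rm nc}/C_+$, where $n^{\rm c}$ is the condensate density and $F_z^{\rm nc}$ the magnetization of the thermal cloud. To leading order the HF gaps of the sublevels $1,0,-1$ on this boundary are $C_+\nb$, $\Delta_0$ and $0$. Hence $n^{\rm c}=\nb-t(C_+\nb)-t(\Delta_0)$ and $F_z^{\rm nc}=t(C_+\nb)$, so that
\begin{equation}
\frac{p_{\rm b}^{\rm HF}}{c_1}=\nb+\frac{2c_0}{C_+}t(C_+\nb)-t(\Delta_0).
\end{equation}
This differs from Eq.~\eqref{AFF} in two ways.\\
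(i) The phonon term $X(2C_+\nb)$ is replaced by $t(C_+\nb)$. By Eq.~\eqref{classical} the latter is too small by a factor $\sqrt2$ in the thermal regime, and it vanishes at $T=0$.\\
(ii) The term with $\Pi$ is absent. It describes the virtual collision $(1,-1)\to(0,0)$, and makes the boundary depend on $q$ even at $T=0$.

\subsubsection{F--P and AF--P phase boundaries}
These transitions are discontinuous, and the coexisting phases have different densities. We let $n$ be the density of the P phase. The fluctuation potentials at condensate density $\rho$ are
\begin{align}
W_{\rm P}&=w(2c_0\rho,0)+2w(q,q+2c_1\rho;p),\label{WP}\\
W_{\rm F}&=w(2C_+\rho,0)+w(p-q,p-q)+w(2p-2c_1\rho,2p-2c_1\rho),\\
W_{\rm AF}&=w(A_+,0)+w(A_-,0)+w(B_+,B_-),\label{WAF}
\end{align}
where $A_\pm=C_+\rho\pm\sqrt{C_-^2\rho^2+4c_0p^2/c_1}$ and $B_\pm=c_1\rho-q\pm\sqrt{c_1^2\rho^2-p^2}$. Put $\gamma=\sqrt{C_+/c_0}$ and $n'=\nb+c_0^{-1}\partial_\rho W_{\rm P}$. The boundaries are (see Appendix~\ref{appfirst})
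\begin{align}
\text{F--P:}\qquad p-q&=c_0(\gamma-1)n'+\gamma\,\frac{W_{\rm F}-W_{\rm P}}{\nb},\label{FP}\\
\text{AF--P:}\qquad\frac{p^2}{2c_1}&=qn'-\frac{q^2}{2c_0}+W_{\rm AF}-W_{\rm P}.\label{AFP}
\end{align}
The $W$ are evaluated on the lines obtained by setting $W=0$, with $\rho=\nb$, $\nb/\gamma$ and $\nb-q/c_0$ for P, F and AF, respectively. In the thermal regime Eq.~\eqref{classical} makes both formulas algebraic.

The leading effect on both lines is the replacement $n\to\nb$. For the F--P boundary this agrees with the HF result of Ref.~\cite{SM}.

\subsection{Ferromagnetic interactions}
\subsubsection{F--BA phase boundary}
With $\Delta_-=2(p+|c_1|\nb)$, we find (see Appendix~\ref{appF})
\begin{equation}
q_{\rm b}=p\left[1+\frac{4c_1t(\Delta_-)}{\Delta_-}\right].
\label{FBA}
\end{equation}
Both $c_1$ and $t$ are negative, so heating enlarges the F phase. In the thermal regime $q_{\rm b}/p=1+4|c_1|\kappa/\sqrt{\Delta_-}$.

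The shift vanishes at $T=0$, and also at $p=0$, as rotational symmetry requires. It contains no phonon term, so it is smaller than the other shifts by a factor of order $\sqrt{|c_1|/c_0}$. This may explain why it was not seen in Ref.~\cite{KPB}.

\subsubsection{BA--P phase boundary}
Define
\begin{equation}
q_0=|c_1|\nb+\sqrt{c_1^2\nb^2+p^2},\qquad r=q_0-2|c_1|\nb,\qquad s=q_0+r,\qquad A=2c_0\nb .
\end{equation}
Then $q_0r=p^2$, and $q=q_0$ is the leading-order boundary. The magnon propagator and its subtracted integral are
\begin{equation}
G=\begin{pmatrix}\ve+q_0&i\omega-p\\ i\omega-p&\ve+r\end{pmatrix}^{-1},\qquad
P_{ij}=\int_KG_{ij}-n_T\delta_{ij}.
\label{G}
\end{equation}
With $\bm b_1=\big(c_0\sqrt r,(c_0+2c_1)\sqrt{q_0}\big)^{\rm T}$, $\bm b_2=c_1(-\sqrt{q_0},\sqrt r)^{\rm T}$ and $g_{ij}=\bm b_i^{\rm T}G\bm b_j$, the phonon-magnon loop is
\begin{equation}
\mathcal B=\int_K\frac{\ve g_{11}+(\ve+A)g_{22}+2i\omega g_{12}}{D(A,0)} .
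\end{equation}
For every $p$ the boundary is given by (see Appendix~\ref{appP})
\begin{align}
s(q_{\rm b}-q_0)={}&c_0sX(A)+c_1(q_0-r)Y(A)-(c_0r-c_1q_0)P_{11}\nonumber\\
&-[c_0q_0-c_1(4q_0+r)]P_{22}-2(c_0+3c_1)pP_{12}+2\nb\mathcal B .
\label{BAP}
\end{align}
In the thermal regime all the integrals are elementary:
\begin{equation}
q_{\rm b}=q_0-\frac{2|c_1|q_0\kappa}{s}\left[2\sqrt A\Big(1-\frac{|c_1|q_0}{c_0s}\Big)-\frac{q_0+5r}{\sqrt s}-\frac{2r(q_0-r)}{s(\sqrt A+\sqrt s)}\right].
\label{BAPcl}
\end{equation}
At $p=0$ and arbitrary temperature, Eq.~\eqref{BAP} reduces to
\begin{equation}
\frac{q_{\rm b}}{2|c_1|}=\nb+\frac{2C_+}{c_0}X(A)-\frac{2c_1^2}{c_0C_+}Y(A)-X(q_0)-\frac{4c_0+6c_1}{C_+}Y(q_0).
\label{BAP0}
\end{equation}
At $p=0$ and $q=q_0$ all three excitation branches are linear, so $q_{\rm b}$ cannot contain a $T^{3/2}$ term as $T\to0$. Equation~\eqref{BAP0} passes this check: its four coefficients sum to $-3$, and the subtractions in $X$ and $Y$ cancel the term $-3n_T$ in $\nb$.

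\subsection{Scale of the phase diagram}\label{secnstar}
As $c_1/c_0\to0$, Eqs.~\eqref{AFF}, \eqref{FP}, \eqref{AFP}, \eqref{BAPcl} and \eqref{BAP0} all take the form \eqref{lines}, with the same scale
\begin{equation}
n_*=\nb+2X(2c_0\nb).
\label{oneloop}
\end{equation}
This is an independent check of the scaling law. The terms that violate it are of relative order $\eta\sqrt{|c_1|/c_0}$ at most.

The law also explains a feature of Ref.~\cite{KPB}. Let $\delta$ be the thermal density in the state $\xi$ minus that in an orthogonal state. HF factorization of Eq.~\eqref{nstar} gives $\cM=n^{\rm c}+\delta$ and $\cK=(n^{\rm c})^2+4n^{\rm c}\delta+2\delta^2$, so $n_*\simeq n^{\rm c}+3\delta$. Both analytic relations of that work reduce to this one for small $c_1$.

At $T=0$ the reference state is the scalar ground state with every atom in the spin state $\xi$. Hence $\cM=n$ and $\cK=2\,\partial e/\partial c_0$, where $e$ is the energy density of the scalar gas. The known expansion \cite{LHY,Wu}
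\[
e=\frac{c_0n^2}{2}\left[1+\frac{128}{15\sqrt\pi}\sqrt{na^3}+8\Big(\frac{4\pi}3-\sqrt3\Big)na^3\ln(na^3)+\dots\right]
\]
gives
\begin{equation}
\frac{n_*(0)}{n}=1+\frac{64}{3\sqrt\pi}\sqrt{na^3}+32\Big(\frac{4\pi}3-\sqrt3\Big)na^3\ln(na^3)+\dots ,
\end{equation}
where the next term is of order $na^3$ and is not universal.

For $^{87}$Rb ($a=5.34$~nm) at $p=0$ this yields $q_{\rm b}/|c_1|n=2.009$ at $n=10^{12}\,{\rm cm}^{-3}$ and $2.030$ at $10^{13}\,{\rm cm}^{-3}$. Neglecting anomalous averages gives $2.12$ and $2.37$ \cite{Phuc11}, through a term proportional to $c_0$ times the depletion. Equation~\eqref{scaling} excludes such a term at every order and temperature. This is consistent with the absence of a leading-order gap shift in the $T=0$ Beliaev theory \cite{Phuc13}.

At fixed $0<T/T_0<3^{-2/3}$, a two-loop calculation (see Appendix~\ref{apptwo}) gives
\begin{equation}
\frac{n_*}{\nb}=1-4y+(9+12\ln3)\,y^2-12\,\zeta(\tfrac12)\frac{a}{\ldb}+O(y^3),
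\qquad y=\frac{1}{\ldb^2}\sqrt{\frac{4\pi a}{\nb}} .
\label{twoloop}
\end{equation}
Both $y^2$ and $a/\ldb$ are of order $(na^3)^{1/3}$. Together with Eq.~\eqref{lines}, this fixes the whole diagram through that order for $c_1/c_0\to0$. HF theory gives $-2\sqrt2\,y$ in place of $-4y$.

The second-order terms are positive and sizable. For $na^3=10^{-7}$ and $T=0.2T_0$, the first- and second-order corrections in Eq.~\eqref{twoloop} are $-0.119$ and $+0.046$. The two orders become comparable near $y\approx0.1$, beyond which the truncated series is not reliable.

\section{Conclusions and outlook}
We have obtained the five boundaries of the spin-1 phase diagram with their complete first fluctuation correction. All five depend on temperature, and the HF values of the interaction dependent shifts are incorrect even in the dilute limit. For weak spin dependent interactions the diagram depends on one density scale, which we have calculated through second order.

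The scaling law can be tested in a box trap without thermometry. For example, as $c_1/c_0\to0^+$ the AF, F and P phases meet at $p=2q$ at every temperature in the condensed regime. On the theoretical side, $n_*$ could be computed for larger $y$ by Monte Carlo simulation of the U(3)-symmetric gas alone. We have not calculated the second-order terms at finite $c_1/c_0$. On the continuous boundaries they include a nonperturbative contribution, as does the shift of the scalar condensation temperature \cite{Baym,AMT}.

\appendix
\section{Derivation of Eq.~\eqref{scaling}}\label{appscale}
The grand potential is concave in the couplings. Its first-order change is the minimum, over the unperturbed equilibrium states, of the average of $\hat\psi^\dagger h\hat\psi+(c_1/2):\!|\hat\psi^\dagger\bm f\hat\psi|^2\!:$.

By U(2) invariance the one-body density matrix is $\cM\xi\xi^\dagger$ plus a multiple of the identity. The Zeeman term therefore averages to $\cM\xi^\dagger h\xi$ plus a constant independent of $\xi$.

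The equal-point pair density matrix acts on symmetric two-atom spin states. These split into three inequivalent irreducible representations of U(2), with two, one or no atoms in the state $\xi$. By Schur's lemma the matrix is a constant on each, namely
\begin{equation}
\alpha_2=\langle:\!\hat n_\parallel^2\!:\rangle,\qquad
\alpha_1=2\langle:\!\hat n_\parallel\hat n_\perp\!:\rangle,\qquad
\alpha_0=\langle:\!\hat n_\perp^2\!:\rangle .
\end{equation}
On symmetric states $\bm f\otimes\bm f=1-3|S\rangle\langle S|$, where $|S\rangle$ is the singlet. Put $x=1-|\xi^\dagger\bm f\xi|^2$. Taking the average of this identity in $\xi\otimes\xi$ shows that the singlet has weight $x/3$ in the first sector. The singlet contains on average $2/3$ of an atom in the state $\xi$, so its other two weights are $2(1-x)/3$ and $(1+x)/3$. Therefore
\begin{equation}
\langle:\!|\hat\psi^\dagger\bm f\hat\psi|^2\!:\rangle={\rm const}-(\alpha_2-2\alpha_1+\alpha_0)x={\rm const}'+\cK|\xi^\dagger\bm f\xi|^2 ,
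\end{equation}
which gives Eq.~\eqref{scaling}. Fixing $n$ instead of $\mu$ makes no difference at this order.

\section{Derivation of Eqs.~\eqref{AFF} and \eqref{FBA}}\label{appF}
With $n_j=|\psi_j|^2$ and $\mu_j=\bar\mu+pj-qj^2$,
\begin{equation}
V=-\sum_j\mu_jn_j+\frac{C_+}2(n_1^2+n_{-1}^2)+\frac{c_0}2n_0^2+C_+n_0(n_1+n_{-1})+C_-n_1n_{-1}+c_1(\psi_1^*\psi_{-1}^*\psi_0^2+{\rm c.c.}).
\label{Vcomp}
\end{equation}
In the F phase we set $\psi_1=\phi+\sigma+i\theta$, and may put $\phi^2=\nb$ inside loops. The amplitude propagator is $\ve/2D(A,0)$, where in this appendix $A=2C_+\nb$ and $X=X(A)$. The other sublevels have propagators $G_j=(\ve+\Delta_j-i\omega)^{-1}$, with gaps $\Delta_0=p-q$ and $\Delta_-=2p-2c_1\nb$.

Write $t_j=t(\Delta_j)$ and $\nb_1=\phi^2+(X+Y)/2$. The number equation and the condition $\langle\partial V/\partial\sigma\rangle=0$ read
\begin{equation}
\nb=\nb_1+t_0+t_-,\qquad \mu_1=C_+(\nb_1+X+t_0)+C_-t_- .
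\label{Ftad}
\end{equation}
A sublevel coupled to $n_1$ with strength $C$ has the cubic vertex $2C\phi\sigma|\psi_j|^2$. When its gap vanishes, this vertex gives the static self-energy
\begin{equation}
-2C^2\nb\int_K\frac{\ve^2}{D(A,0)(\omega^2+\ve^2)}=\frac{C^2}{C_+}X ,
\end{equation}
where we used $D(A,0)-(\omega^2+\ve^2)=A\ve$. The only other cubic vertex involving these sublevels is $c_1\phi(\psi_{-1}^*\psi_0^2+{\rm c.c.})$. It contributes $-2c_1^2\nb\,\Pi(\Delta_0)$ for $j=-1$, and $-4c_1^2\nb\int_KG_0G_-$ for $j=0$.

On the AF--F boundary $\Delta_-=0$, so $t_-=0$. Using Eq.~\eqref{Ftad} and $\mu_1-\mu_{-1}=2p$, the inverse propagator is
\begin{align}
\Gamma_{-1}&=-\mu_{-1}+C_-\nb_1+C_+t_0+\frac{C_-^2}{C_+}X-2c_1^2\nb\,\Pi(\Delta_0)\nonumber\\
&=2p-2c_1(\nb-t_0)-\frac{4c_0c_1}{C_+}X-2c_1^2\nb\,\Pi(\Delta_0).
\end{align}
Its zero is Eq.~\eqref{AFF}.

On the F--BA boundary $\Delta_0=0$, so $t_0=0$ and $\int_KG_0G_-=-t_-/\Delta_-$. Using $\mu_1-\mu_0=p-q$,
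\begin{equation}
\Gamma_0=-\mu_0+C_+(\nb_1+t_-)+C_+X+\frac{4c_1^2\nb\,t_-}{\Delta_-}
=p-q+\frac{4c_1p\,t_-}{\Delta_-}.
\end{equation}
Its zero is Eq.~\eqref{FBA}.

\section{Derivation of Eqs.~\eqref{BAP}--\eqref{BAP0}}\label{appP}
\subsection{General temperature and field}
Introduce Cartesian components by $\psi_0=\psi_z$ and $\psi_{\pm1}=(\mp\psi_x+i\psi_y)/\sqrt2$, and write $(\psi_x,\psi_y,\psi_z)=\bm u+i\bm v$. The spin density is $2\bm u\times\bm v$. With $\chi_1=u_x+iu_y$, $\chi_2=v_y-iv_x$ and $\varrho=u_z^2+v_z^2+|\chi|^2$,
\begin{align}
V={}&-\bar\mu\varrho+q|\chi|^2-2p\re(\chi_1^*\chi_2)+\frac{c_0}2\varrho^2\nonumber\\
&+2c_1\left\{u_z^2|\chi_2|^2+v_z^2|\chi_1|^2+2u_zv_z\im(\chi_1^*\chi_2)+[\re(\chi_1^*\chi_2)]^2\right\}.
\end{align}
The time-derivative term in the action is $2i\bm u\cdot\partial_\tau\bm v$.

In the P phase we set $u_z=\phi+\sigma$ and $v_z=\theta$. For Fourier modes proportional to $e^{-i\omega\tau}$, the propagators on the boundary are $\langle\chi\chi^\dagger\rangle=G$ and
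\begin{equation}
\begin{pmatrix}\langle\sigma\sigma^*\rangle&\langle\sigma\theta^*\rangle\\ \langle\theta\sigma^*\rangle&\langle\theta\theta^*\rangle\end{pmatrix}
=\frac1{2D(A,0)}\begin{pmatrix}\ve&-\omega\\ \omega&\ve+A\end{pmatrix}.
\label{phonon}
\end{equation}
With $X=X(A)$ and $Y=Y(A)$, the number and condensate equations are
\begin{equation}
\nb=\phi^2+\tfrac12(X+Y)+P_{11}+P_{22},\qquad \bar\mu=c_0(\nb+X)+2c_1P_{22}.
\label{Ptad}
\end{equation}

The null vector of $G^{-1}$ at $\ve=\omega=0$ is $\bm e=(\sqrt r,\sqrt{q_0})^{\rm T}$. To first order, the boundary is where the curvature of the effective potential along $\bm e$ vanishes. We therefore shift $\chi\to\alpha\bm e+\chi$ and collect the terms of order $\alpha^2$.

The average of $V$ gives $\alpha^2$ times
\begin{align}
\Gamma'={}&(q-\bar\mu)s-2p^2+c_0\,(s\nb+rP_{11}+q_0P_{22}+2pP_{12})\nonumber\\
&+c_1\left[q_0(2\phi^2+X)+rY+q_0P_{11}+rP_{22}+6pP_{12}\right].
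\end{align}
The terms linear in $\alpha$ and quadratic in the fluctuations are $4\alpha\phi(\sigma J_1+\theta J_2)$, where $J_1=\re(\bm b_1^{\rm T}\chi)$ and $J_2=\im(\bm b_2^{\rm T}\chi)$. Their correlators are
\begin{equation}
\langle J_iJ_i^*\rangle=\tfrac14[g_{ii}(\omega)+g_{ii}(-\omega)],\qquad
\langle J_1J_2^*\rangle=\tfrac i4[g_{12}(\omega)-g_{12}(-\omega)].
\end{equation}
Contracting these with Eq.~\eqref{phonon} at the opposite frequency gives the second-order contribution $-2\alpha^2\nb\mathcal B$. The boundary is thus $\Gamma'=2\nb\mathcal B$.

We eliminate $\bar\mu$ and $\phi^2$ with Eq.~\eqref{Ptad}. The terms without loops combine to $qs-2p^2+2c_1\nb q_0=s(q-q_0)$, and the remaining terms give Eq.~\eqref{BAP}.

\subsection{Thermal regime}
At $\omega=0$,
\begin{equation}
G=\frac{\bm e\bm e^{\rm T}}{s\ve}+\frac{\bm e_\perp\bm e_\perp^{\rm T}}{s(\ve+s)},\qquad \bm e_\perp=(\sqrt{q_0},-\sqrt r)^{\rm T}.
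\end{equation}
Hence $(P_{11},P_{22},P_{12})=-\kappa(q_0,r,-p)/\sqrt s$, and the three $P$ terms in Eq.~\eqref{BAP} sum to $-c_1\kappa(s^2+8p^2)/s^{3/2}$. From $T\int_k[(\ve+A)(\ve+B)]^{-1}=\kappa/(\sqrt A+\sqrt B)$ we obtain
\begin{equation}
\frac{\mathcal B}{\kappa}=\frac{(c_0s+2c_1q_0)^2}{s\sqrt A}+\frac{4c_1^2p^2}{s(\sqrt A+\sqrt s)}+c_1^2\sqrt s .
\end{equation}
Substituting these results, with $p^2=q_0r$ and $2|c_1|\nb=q_0-r$, gives Eq.~\eqref{BAPcl}.

\subsection{Zero linear Zeeman energy}
For $p=0$ we have $r=0$, $s=q_0$, $P_{11}=X(q_0)$ and $P_{22}=Y(q_0)$. With $\tilde c=c_0+2c_1$,
\begin{equation}
\frac{\mathcal B}{q_0}=\int_K\frac{\tilde c^2\ve(\ve+q_0)+c_1^2\ve(\ve+A)-2c_1\tilde c\,\omega^2}{D(A,0)D(q_0,0)} .
\end{equation}
We take partial fractions in $\omega^2$, using $D(A,0)-D(q_0,0)=2C_+\nb\ve$ and $\int_K1/D(A,0)=[Y(A)-X(A)]/A$. The result is
\begin{equation}
\frac{2\nb\mathcal B}{q_0}=-\frac{\tilde c^2}{c_0}X(A)+\Big(\frac{4c_1^3}{c_0C_+}-c_1\Big)Y(A)+c_1X(q_0)+\Big(c_0+4c_1+\frac{4c_1^2}{C_+}\Big)Y(q_0),
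\end{equation}
and Eq.~\eqref{BAP0} follows.

\section{Derivation of Eqs.~\eqref{FP} and \eqref{AFP}}\label{appfirst}
Let $\mathsf A_{ij}=\partial^2V/\partial\psi_i^*\partial\psi_j$, evaluated at $\bar\mu$ and at the condensate field. The subtractions in the functions $w$ add up to
\begin{equation}
n_T\tr\mathsf A=n_T[2q-3\bar\mu+(4c_0+2c_1)\rho].
\end{equation}
The last term converts $V(\psi;\mu)$ into $V(\psi;\bar\mu)$. Through one loop, therefore,
\begin{equation}
\Omega=\Omega_0(T)+n_T(2q-3\bar\mu)+V_{\min}+W,
\end{equation}
where $\Omega_0$ is the same in every phase. The stationary values of $V$ are
\begin{equation}
V_{\rm P}=-\frac{\bar\mu^2}{2c_0},\qquad
V_{\rm F}=-\frac{(\bar\mu+p-q)^2}{2C_+},\qquad
V_{\rm AF}=-\frac{(\bar\mu-q)^2}{2c_0}-\frac{p^2}{2c_1},
\end{equation}
at $\rho=\bar\mu/c_0$, $(\bar\mu+p-q)/C_+$ and $(\bar\mu-q)/c_0$, respectively.

The potentials $W_{\rm F}$ and $W_{\rm P}$ follow from the propagators of Appendixes~\ref{appF} and \ref{appP}, with $(q_0,r)$ replaced by $(q,q+2c_1\rho)$. In the AF phase $n_{\pm1}=(\rho\pm p/c_1)/2$. By Eq.~\eqref{Vcomp} the two phase fluctuations cost no potential energy, and the two amplitudes have the matrix
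\begin{equation}
2\begin{pmatrix}C_+n_1&C_-\sqrt{n_1n_{-1}}\\ C_-\sqrt{n_1n_{-1}}&C_+n_{-1}\end{pmatrix},
\end{equation}
whose eigenvalues are $A_\pm$. The real and imaginary parts of $\psi_0$ have coefficients $c_1\rho-q\pm2c_1\sqrt{n_1n_{-1}}=B_\pm$. This gives Eq.~\eqref{WAF}. These are the standard Bogoliubov spectra \cite{Review}.

In the P phase, $n=-\partial\Omega/\partial\mu$ gives $\bar\mu=c_0n'$. Solving $\Omega_{\rm F}=\Omega_{\rm P}$ and $\Omega_{\rm AF}=\Omega_{\rm P}$ to first order in $W$ then yields Eqs.~\eqref{FP} and \eqref{AFP}.

\section{Derivation of Eq.~\eqref{twoloop}}\label{apptwo}
\subsection{Nonzero frequencies}
We first integrate out the modes with $\omega\ne0$, following the treatment of the scalar gas in Ref.~\cite{AMT}. Restricted to these modes,
\begin{equation}
\int_K\frac1{(\ve-i\omega)^2}=z,\qquad \int_K\frac1{\ve^2+\omega^2}=2z,\qquad z=\frac{\zeta(1/2)}{T\ldb^3}.
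\end{equation}
Let $\mathsf B_{ij}=\partial^2V/\partial\psi_i^*\partial\psi_j^*$. Expanding the one-loop determinant to second order, the potential of the static field $\psi$ becomes
\begin{equation}
V(\psi;\bar\mu)+n_T(2q-3\bar\mu)-\frac z2\tr\mathsf A^2-z\tr\mathsf B\mathsf B^\dagger .
\label{match}
\end{equation}
Here $c_0z=2\zeta(1/2)a/\ldb=O(y^2)$. Higher loops, gradient terms and higher powers of the field are of relative order $(a/\ldb)^2=O(y^4)$. The one exception is a further spin independent shift of $\bar\mu$, which drops out when $\bar\mu$ is eliminated in favor of $n$.

With $\varrho=\psi^\dagger\psi$ and $\bm F=\psi^\dagger\bm f\psi$,
\begin{align}
\mathsf A&=h-\bar\mu+c_0(\varrho+\psi\psi^\dagger)+c_1\Big(\bm F\cdot\bm f+\sum_\alpha f_\alpha\psi\psi^\dagger f_\alpha\Big),\\
\mathsf B&=c_0\psi\psi^{\rm T}+c_1\sum_\alpha(f_\alpha\psi)(f_\alpha\psi)^{\rm T}.
\end{align}
To first order in $h$ and $c_1$, the terms that break U(3) are $2c_0\psi^\dagger h\psi+4c_0c_1\bm F^2$ in $\tr\mathsf A^2$, and $2c_0c_1\bm F^2$ in $\tr\mathsf B\mathsf B^\dagger$. At $h=c_1=0$, the terms of $\tr\mathsf A^2$ containing $\bar\mu$ are $3\bar\mu^2-8c_0\bar\mu\varrho$. Denoting quantities in the static theory by a subscript ``s'', we obtain
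\begin{align}
\cM&=(1-c_0z)\cM_{\rm s},\qquad \cK=(1-8c_0z)\cK_{\rm s},\nonumber\\
\nb&=3z\bar\mu+(1-4c_0z)\langle\varrho\rangle_{\rm s}=(1-c_0z)\langle\varrho\rangle_{\rm s}.
\end{align}
The last step uses $\bar\mu\simeq c_0\langle\varrho\rangle_{\rm s}$. Thus
\begin{equation}
\frac{n_*}{\nb}=(1-6c_0z)R,\qquad R=\frac{\cK_{\rm s}}{\cM_{\rm s}\langle\varrho\rangle_{\rm s}} .
\label{Rdef}
\end{equation}
The correction to $c_0$ in Eq.~\eqref{match} changes $R$ only at order $y^3$.

\subsection{Static fluctuations}
In terms of the six real fields $\Phi=(\bm u,\bm v)/\sqrt{MT}$, the static theory at $h=c_1=0$ is the O(6) model
\begin{equation}
S=\int d\bm r\left[\tfrac12(\nabla\Phi)^2-\tfrac14m^2\Phi^2+\tfrac14g(\Phi^2)^2\right],\qquad g=2c_0M^2T .
\end{equation}
Write $\Phi=(\Phi_\parallel,\theta_1,\dots,\theta_5)$, with $\Phi_\parallel=\Phi_0+\sigma$ and $\Phi_0^2=m^2/2g$. The field $\sigma$ has mass $m$ and the $\theta_i$ are massless.

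The traceless part of $\psi^\dagger h\psi$ is a harmonic polynomial of degree two in $(\bm u,\bm v)$. The combination $\bm F^2-\varrho^2/2$ is harmonic of degree four, because the six-dimensional Laplacians of $\bm F^2=4|\bm u\times\bm v|^2$ and of $\varrho^2$ are $16\varrho$ and $32\varrho$. In an O(5)-invariant state, the average of a harmonic polynomial of degree $l$ is its value on the unit ordering vector times a factor $Z_l$ that depends only on $l$. We may therefore take
\begin{equation}
Z_l=\langle\re(\Phi_\parallel+i\theta_1)^l\rangle,\qquad R=\frac{Z_4}{Z_2\langle\Phi^2\rangle}.
\end{equation}
Massless tadpoles vanish, so averages of four $\theta$ fields do not contribute through two loops. To this order,
\begin{equation}
Z_2=\langle\Phi^2\rangle-6\langle\theta_1^2\rangle,\qquad
Z_4=\langle(\Phi^2)^2\rangle-16\langle\Phi_\parallel^2\theta_1^2\rangle .
\label{Z}
\end{equation}

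The massive tadpole is $I=-m/4\pi$. The three-dimensional sunset integral with masses $m_1,m_2,m_3$ is $H(m_1+m_2+m_3)$, where $16\pi^2H(x)=\ln(\Lambda/x)+\text{const}$ and $\Lambda$ is the regularization scale \cite{Farakos}. Put $L=16\pi^2H(m)$, which includes the divergent constant. The vertices $g\Phi_0\sigma(\sigma^2+\theta^2)$ and $g(\sigma^2+\theta^2)^2/4$ give the reduced free energy density
\begin{align}
\mathcal F&=-\frac{m^4}{16g}-\frac{m^3}{12\pi}+\frac{3g}4I^2-\frac{g^2\Phi_0^2}{2}\left[\frac{9I^2}{m^2}+6H(3m)+10H(m)\right]\nonumber\\
&=-\frac{m^4}{16g}-\frac{m^3}{12\pi}-\frac{gm^2}{32\pi^2}(8L-3\ln3+3).
\end{align}
Let $y_0=m/4\pi\Phi_0^2$. Differentiation gives
\begin{align}
\langle\Phi^2\rangle&=-4\,\partial_{m^2}\mathcal F=\Phi_0^2\left[1+2y_0+y_0^2(8L-3\ln3-1)\right],\label{Phi2}\\
\langle(\Phi^2)^2\rangle&=4\,\partial_g\mathcal F=\Phi_0^4\left[1-y_0^2(16L-6\ln3+6)\right].
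\end{align}

The one-loop self-energy of $\theta_1$ vanishes at $k=0$ by Goldstone's theorem. Its momentum dependence comes from the $\sigma\theta$ bubble:
\begin{equation}
\Sigma(k)=-\frac{g^2\Phi_0^2}{\pi}\left[\frac{\arctan(k/m)}{k}-\frac1m\right].
\end{equation}
Since $\int_0^\infty dx\,(\arctan x-x)/x^3=-\pi/4$,
\begin{equation}
\langle\theta_1^2\rangle=-\int_k\frac{\Sigma(k)}{k^4}=-\frac{g}{16\pi^2}=-\tfrac12\Phi_0^2y_0^2 .
\end{equation}
A single cubic vertex gives $\langle\sigma\theta_1^2\rangle=-2g\Phi_0H(m)$, and $\langle\sigma^2\theta_1^2\rangle$ vanishes at this order. Hence
\begin{equation}
\langle\Phi_\parallel^2\theta_1^2\rangle=\Phi_0^2\langle\theta_1^2\rangle+2\Phi_0\langle\sigma\theta_1^2\rangle=-\tfrac12\Phi_0^4y_0^2(1+4L).
\end{equation}
Equation~\eqref{Z} now gives
\begin{equation}
Z_2=\Phi_0^2\left[1+2y_0+y_0^2(8L-3\ln3+2)\right],\qquad
Z_4=\Phi_0^4\left[1+y_0^2(16L+6\ln3+2)\right].
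\end{equation}
The divergent quantity $L$ cancels in the ratio, as it must:
\begin{equation}
R=1-4y_0+(13+12\ln3)y_0^2 .
\end{equation}
Finally, $y=\sqrt{2g/\langle\Phi^2\rangle}/4\pi$ up to terms of order $y^3$, so Eq.~\eqref{Phi2} implies $y_0=y+y^2+O(y^3)$. Then $R=1-4y+(9+12\ln3)y^2$, and Eq.~\eqref{Rdef} gives Eq.~\eqref{twoloop}.

\end{document}
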